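# The Product Property and Nearest Neighbor Distributions of Mixtures of Bosons and Fermions at All Temperatures

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Edgal and Huber expressed the partial quantum nearest neighbor probability density function (PQNNPDF) of a Bose–Fermi mixture through the pressure and the Slater sum of the neighbors alone. Their derivation assumes a product property of the Slater sum, which they expected might need revision in superfluids, in superconductors and at phase transitions. Here the logarithmic product property and the PQNNPDF formula are proved at every positive temperature and for all chemical potentials. Any number of Bose and Fermi species is allowed, interacting through superstable, analytic, short-range pair potentials. For a typical cluster of radius $R$ in $d$ dimensions, the error in the logarithm is $O(R^{d-1}\log R)$, uniformly in the size of the system. The ideal Fermi gas shows that the exponent $d-1$ in the product property is optimal. The pressure and the first neighbor distribution are also obtained with errors of surface order.

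## I. Introduction

This paper concerns the microstructure of interacting quantum mixtures outside the reach of perturbation theory. Extending their treatment of pure systems [2], Edgal and Huber [1] proposed that the $m$ nearest neighbors $X$ of a point have the joint density

$$g_m(X)=h\,W(X)\,e^{-\beta p|B_{r_m}|},\qquad m\gg1. \tag{1}$$

Here $W$ is the Slater sum of the $m$ particles in isolation, $p$ is the pressure, and $B_{r_m}$ is the ball reaching the $m$-th neighbor. The constant $h$ depends on the species present. Equation (1) is Eq. (20) of Ref. 1, where it is obtained from an assumed product property of $W$ by discarding surface and shape effects. We prove the first, logarithmic, statement of that property and Eq. (1), with explicit errors.

Let $\Lambda$ be a periodic cube of integer side $L$ in $d\ge1$ dimensions, divided into unit cells. A cell and its center are both denoted by $c$. There are $n$ species, each of Bose or Fermi type, and spin components count as species. Species $a$ has mass $M_a$, chemical potential $\mu_a$, activity $z_a=e^{\beta\mu_a}$ and thermal wavelength $\lambda_a$.

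A configuration $X$ is a finite set of points with species labels. We write $n_c$ for its cell occupation numbers, and

$$D(X)=\sum_c n_c^2,\qquad \int dX=\sum_{m\ge0}\frac1{m!}\sum_{a_1,\dots,a_m}\int dx_1\cdots dx_m .$$

The symbol $\int_\Omega dX$ restricts all points to $\Omega$. On the Fock space $\mathcal F$ of the mixture, let

$$K=T+\beta V-\beta\sum_a\mu_aN_a,\qquad T=-\sum_i\alpha_{a_i}\Delta_i,\qquad V=\sum_{i<j}v_{a_ia_j}(x_i-x_j),$$

with $\alpha_a=\beta\hbar^2/2M_a$ and $N=\sum_aN_a$. The potentials are periodizations of real even functions $v_{ab}=v_{ba}$ on $\mathbb R^d$ with two properties.

**(A1)** For some $\kappa\in(0,1]$, each $v_{ab}$ is holomorphic for $|\mathrm{Im}\,\zeta|<\kappa$, and $|v_{ab}(\zeta)|\le Ce^{-\kappa|\mathrm{Re}\,\zeta|}$ there.

**(A2)** The interaction is superstable: $V(X)\ge A\,D(X)-A'|X|$ for some $A>0$ and $A'<\infty$.

Both properties pass to $\Lambda$ with constants independent of $L$; for (A2), repeat a configuration periodically. Examples are the superstable combinations of Gaussian, $\mathrm{sech}^2$ and softened Yukawa potentials. Attraction is allowed and no coupling need be small. We also allow $V=0$ when all species are fermions, in which case $D$ is to be read as $0$ throughout.

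The multi-component Slater sum $W$ of Ref. 1 is given by the diagonal of the (anti)symmetrized kernel of $e^{-K}$:

$$w(X):=e^{-K}(X,X)=W(X)\prod_{x\in X}z_{a(x)}\lambda_{a(x)}^{-d}. \tag{2}$$

Put $\Xi(\Omega)=\int_\Omega w\,dX$, and define the pressure by $\Xi:=\Xi(\Lambda)=e^{\beta pL^d}$. In the Gibbs state $\rho=e^{-K}/\Xi$ the positions have the law $P$ with density $w/\Xi$. Expectation under $P$ is written $E$.

Let $B=B_R$ be the ball of radius $R$ about the origin, and let $\sigma=R^{d-1}$. Split $X$ into the neighbors $X^{\rm in}$ lying in $B$ and the remainder $X^{\rm out}$. The defect in the product property is

$$f(X)=\log\frac{W(X)}{W(X^{\rm in})W(X^{\rm out})}=\log\frac{w(X)}{w(X^{\rm in})w(X^{\rm out})}. \tag{3}$$

In the following theorems, $\beta>0$ and the $\mu_a$ are arbitrary and $3\le R\le L/8$. Constants $C$ depend on the model, $\beta$ and the $\mu_a$, but never on $R$ or $L$.

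**Theorem 1 (product property).** For all $s\ge0$ and $u\ge2$,

$$P(f<-C\sigma-s)\le e^{-s},\qquad P\big(f>3u\sigma\log(u\sigma)\big)\le C/u .$$

**Theorem 2 (PQNNPDF).** Let $g_m$ be the density, with respect to $dX$, of the $m$ nearest neighbors of the origin, with $g_0=1$ and $r_0=0$. Take $m=|X^{\rm in}|$. For $u\ge2$, with probability at least $1-C/u$,

$$g_m(X^{\rm in})=\Big(\prod_{x\in X^{\rm in}}\frac{z_{a(x)}}{\lambda_{a(x)}^d}\Big)W(X^{\rm in})\,e^{-\beta p|B_{r_m}|+\mathcal R},\qquad |\mathcal R|\le Cu\,R^{d-1}\log(uR). \tag{4}$$

If $L\ge L_0(R,u)$, the Slater sum in Eq. (4) may be computed in infinite space.

**Theorem 3 (pressure and first neighbor).**

$$\big|\log\Xi(B)-\beta p|B|\big|\le C\sigma,\qquad \big|\log P(X^{\rm in}=\emptyset)+\beta p|B|\big|\le C\sigma .$$

Thus Eq. (1) holds up to nearly surface order, and its $n^m$ unknown normalization constants are identified to that accuracy. No hypothesis on correlations or on uniqueness of the phase is made.

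Rigorous cluster properties of interacting continuum quantum gases are known at small activity [3,4]. Gallavotti, Lebowitz and Mastropietro [5] treated the particle number in a subregion. For interacting Bose and Fermi gases they needed low density or, for lattice and one-dimensional fermions, weak coupling. Ideal gases are accessible through exact formulas [6,7]. For spin lattices, De Roeck, Maes, Netočný and Schütz [8] proved that the measured distribution is Gibbsian at high temperature and in a perturbative low temperature regime.

The lattice area law [9] and global Markov property [10] hold at all temperatures. They compare reduced states with one another, rather than with the Boltzmann operator of an isolated cluster. The latter comparison, stated as an operator inequality, is called weak Gibbsianity, and Pettinari [11] has shown that it can fail on lattices with $d\ge2$. Theorem 2 is a comparison of this kind for diagonal elements at typical configurations. We know of no earlier version of Theorem 1 or 2 for strongly interacting, degenerate mixtures.

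The difficulty is to bound a Slater sum from below. With fermions it is an alternating sum, and variational arguments do not apply directly, since a sharp cut at $\partial B$ costs infinite kinetic energy. We obtain a lower bound at a displaced configuration, in which some particles have been reflected across $\partial B$. We then carry it back to the actual configuration by analytic continuation in the displacement.

Several tools adapt known ideas: superstability estimates [12], reflection at a Neumann boundary [13], Davies' weighted estimate [14], exterior powers in trace inequalities [15], and Shearer's entropy inequality [16]. Section II develops the thermodynamic estimates, and Section III proves the theorems. Section IV shows that the surface exponent is sharp.

## II. Statistical Thermodynamic Estimates For Multi-component Quantum Systems

In this section $2\le R\le L/4$, and $\Omega$ is either $B$ or its complement in $\Lambda$. States $\gamma$ commute with the $N_a$ and have finite mean $T+D+N$. Their entropy is $S(\gamma)$, and $F(\gamma)=\gamma(K)-S(\gamma)$. We use four standard facts.

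(a) The Gibbs principle: $-\log\mathrm{Tr}\,e^{-K'}=\inf_\gamma[\gamma(K')-S(\gamma)]$.

(b) Monotonicity of relative entropy [17]: if $\gamma$ has position density $j$, then $\int j\log(j/w)\,dX\le F(\gamma)$. The same holds on $\mathcal F\otimes\mathcal F$.

(c) Strong subadditivity [18,19]: the restrictions of a state to regions $\mathcal A,\mathcal A'$ satisfy $S(\mathcal A)+S(\mathcal A')\ge S(\mathcal A\cup\mathcal A')+S(\mathcal A\cap\mathcal A')$.

(d) Localization [19]: if $\chi^2+\chi'^2=1$, there are states $\gamma_\chi,\gamma_{\chi'}$ whose reduced density matrices are those of $\gamma$ multiplied by $\chi$, respectively $\chi'$, in every variable. They satisfy $S(\gamma)\le S(\gamma_\chi)+S(\gamma_{\chi'})$. Their kinetic energies add up to the mean in $\gamma$ of $T+\sum_i\alpha_{a_i}(|\nabla\chi|^2+|\nabla\chi'|^2)(x_i)$.

Let $\ell(x)=\mathrm{dist}(x,\Omega)$ and $G=\sum_i\ell(x_i)$. For $k$ fixed points $\zeta$ with species labels, called sources, put

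$$J_\zeta(X)=\beta\,[V(X\cup\zeta)-V(X)].$$

The sources may be complex.

**Lemma 1.** There is $c_0>0$ with the following property. Let $Y$ be $k$ real sources, let the particles of $\gamma$ lie in a union $\mathcal A$ of cells, and let $b\ge0$. Then

$$F(\gamma)+\gamma(J_Y+G)\ge c_0[\gamma(T+D)+D(Y)]+b\,\gamma(N)-C_b\Big(k+\int_{\mathcal A}e^{-\ell/2}\Big).$$

This also holds with $\ell=0$ and $G=0$.

*Proof.* Apply (A2) to $X\cup Y$, using $D(X\cup Y)\ge D(X)+D(Y)$. Take $c_0=\frac12\min(1,\beta A)$ and $\ell_c=\min_c\ell$. For any fixed $b_1$,

$$c_0n_c^2-b_1n_c+\tfrac12\ell_cn_c\ge-C_{b_1}e^{-\ell_c/2}.$$

This absorbs all terms linear in $N$ and leaves $\gamma\big(\frac12T+\sum_c(1+\frac12\ell_c)n_c\big)-S(\gamma)$. Comparison with ideal gases in cells with Neumann walls bounds this below by $-C\sum_{c\subset\mathcal A}e^{-\ell_c/2}$. For ideal fermions that comparison applies directly, at any chemical potential. ∎

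Since $F(\rho)=-\log\Xi\le0$ and $|V|\le CD$, Lemma 1 gives

$$0\le\beta p\le C,\qquad \rho(T+D+N)\le CL^d,\qquad S(\rho)\le CL^d. \tag{5}$$

By translation invariance, the particle density, the kinetic energy density and the mean of $D$ per cell are bounded.

We next separate the two sides of the sphere at finite cost. Let $\mathcal L$ be the layer of points within distance $\delta$ of $\partial B$, where $\delta\le1/24$ is fixed after Lemma 3. For $x\in\mathcal L$ define

$$x^*=(2R-|x|)\frac{x}{|x|},\qquad q(x)=\sin^2\Big[\frac\pi4\Big(1-\frac{\mathrm{dist}(x,\partial B)}\delta\Big)\Big],$$

and put $q=0$ outside $\mathcal L$. Define an isometry $U_\Omega:L^2(\Omega)\to L^2(\Lambda)$ by

$$(U_\Omega\psi)(x)=\sqrt{1-q(x)}\,\psi(x)\qquad(x\in\Omega),$$

$$(U_\Omega\psi)(x^*)=\sqrt{q(x)}\,\Big(\frac{|x|}{|x^*|}\Big)^{(d-1)/2}\psi(x)\qquad(x\in\Omega\cap\mathcal L),$$

and by zero elsewhere. The two pieces agree on the sphere, where $q=\frac12$. Hence

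$$\int_\Lambda|\nabla U_\Omega\psi|^2\le\int_\Omega|\nabla\psi|^2+C\int_{\Omega\cap\mathcal L}(|\nabla\psi|^2+|\psi|^2). \tag{6}$$

The second quantization of $U_B\oplus U_{B^c}$ maps $\rho$ to a state $\tilde\rho$ on $\mathcal F\otimes\mathcal F$ with the same entropy. Call its marginals $\eta_B$ and $\eta_{B^c}$. The state $\eta_\Omega$ is an isometric image of the restriction $\rho_\Omega$. It has bounded density, and its particles lie within distance $\delta$ of $\Omega$.

**Lemma 2.**

$$\tilde\rho(K\otimes1+1\otimes K)-S(\tilde\rho)\le-\log\Xi+C\sigma,\qquad F(\eta_\Omega)\le-\beta p|\Omega|+C\sigma .$$

*Proof.* Assign half of each pair energy to each member of the pair. The mean energy of the particles in $\Omega$ is then $|\Omega|L^{-d}\rho(K)$. By (A1) and Eq. (5), deleting the interactions across the sphere changes this by $O(\sigma)$. So does reflecting particles in $\mathcal L$. With Eq. (6),

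$$\eta_\Omega(K)\le|\Omega|L^{-d}\rho(K)+C\sigma .$$

Adding the two choices of $\Omega$ proves the first assertion.

The $L^d$ integer translates of $\Omega$ cover each point at least $|\Omega|-C\sigma$ times. Repeatedly replace two of these sets by their union and intersection until the family is nested. This preserves the covering multiplicities and, by (c), does not increase the sum of the entropies. At least $|\Omega|-C\sigma$ of the final sets equal $\Lambda$, and entropies are nonnegative. Therefore

$$L^dS(\rho_\Omega)\ge(|\Omega|-C\sigma)S(\rho).$$

Since $S(\eta_\Omega)=S(\rho_\Omega)$, Eq. (5) gives the second assertion. ∎

The next lemma says that each source has a bounded cost, wherever it is placed. Let $Q=\sum_i\exp[-\frac12\mathrm{dist}(x_i,\Omega^c)]$.

**Lemma 3.** There is $\kappa'\in(0,\kappa/4]$ such that, for every $b\ge0$ and any $k$ sources with $|\mathrm{Im}\,\zeta_i|\le\kappa'$,

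$$\log\mathrm{Tr}\,e^{-(K+\mathrm{Re}J_\zeta+G-bQ)}\le\beta p|\Omega|+C_b(\sigma+k).$$

*Proof.* By (a), it suffices to bound $F(\gamma)+\gamma(\mathrm{Re}J_\zeta+G-bQ)$ below for states with bounded particle number. Let $Y=\mathrm{Re}\,\zeta$ and $0<\epsilon\le\kappa/2$. Define

$$r(x)=\mathrm{dist}(x,\Omega^c\cup Y),\qquad\theta=e^{-\epsilon r},$$

$$N_\theta=\sum_i\theta(x_i),\qquad \mathcal D=D(Y)+\sum_c\theta(c)\,\gamma(n_c^2).$$

Draw $s\ge2$ with density $\epsilon e^{-\epsilon(s-2)}$, and denote averages over $s$ by $\langle\cdot\rangle$. Let $\chi=\cos\vartheta$ and $\chi'=\sin\vartheta$, where $\vartheta=\frac\pi2\min\{1,(r-s)_+\}$. Apply (d) to split $\gamma$ into a near part $\gamma_\chi$ and a far part $\gamma_{\chi'}$. Four errors arise, with constants independent of $\epsilon$, $\kappa'$ and $\delta$.

1. The averaged kinetic localization error is at most $C\gamma(N_\theta)$.

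2. A pair at $x,x'$ contributes to the interaction between the parts only if $s$ lies between $\min(r(x),r(x'))-1$ and $\max(r(x),r(x'))$. This has probability at most
$$C\epsilon(1+|x-x'|)\,e^{\epsilon|x-x'|/2}\sqrt{\theta(x)\theta(x')}.$$
By (A1) and Young's inequality on the cells, the averaged interaction is at most $C\epsilon\mathcal D$ in absolute value.

3. For a source $y$, we have $\langle\chi'(x)^2\rangle\le\epsilon|x-y|$ and $1\le e^{\epsilon|x-y|/2}\sqrt{\theta(x)}$. The averaged interaction of the sources with the far part is therefore also at most $C\epsilon\mathcal D$.

4. By Cauchy's estimates and the last inequality in item 3, replacing $\zeta$ by $Y$ costs at most $C\kappa'\mathcal D$.

Since $\chi=1$ wherever $\ell\neq0$, we obtain

$$\begin{aligned}F(\gamma)+\gamma(\mathrm{Re}J_\zeta+G)\ge{}&\big\langle F(\gamma_\chi)+\gamma_\chi(J_Y+G)\big\rangle+\big\langle F(\gamma_{\chi'})\big\rangle\\&-C(\epsilon+\kappa')\mathcal D-C\gamma(N_\theta).\end{aligned} \tag{7}$$

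Apply Lemma 1 to the near part, with a parameter $b'$. The integral in that lemma is at most $Cs^d(\sigma+k)$. Also $\langle\chi^2\rangle\ge\theta$, and $\chi=1$ on the whole cell $c$ with probability at least $e^{-\sqrt d}\theta(c)$. Hence

$$\big\langle F(\gamma_\chi)+\gamma_\chi(J_Y+G)\big\rangle\ge c_0e^{-\sqrt d}\,\mathcal D+b'\gamma(N_\theta)-C_{b',\epsilon}(\sigma+k). \tag{8}$$

The far part lies at distance at least $2$ from $\Omega^c$. Its product with $\eta_{\Omega^c}$ is thus a state on $\Lambda$, with $F\ge-\beta pL^d$. The mean potential produced by $\eta_{\Omega^c}$ at $x$ is at most $Ce^{-\kappa\,\mathrm{dist}(x,\Omega^c)/2}\le C\theta(x)$ in absolute value. Lemma 2 now gives

$$F(\gamma_{\chi'})\ge-\beta p|\Omega|-C\sigma-C\gamma(N_\theta). \tag{9}$$

Choose $\epsilon$ and $\kappa'$ so small that Eq. (8) absorbs the term in $\mathcal D$ in Eq. (7). This choice depends on neither $\delta$ nor $b$. Since $Q\le N_\theta$, a sufficiently large $b'$ absorbs $bQ$ and the remaining terms in $N_\theta$. ∎

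From now on $\delta=\kappa'/6$. Let $\mathcal C$ be the set of cells meeting $\mathcal L$, so that $|\mathcal C|\le C\sigma$. Put

$$\ell'(x)=\sum_{c\in\mathcal C}e^{-|x-c|},\qquad G'=\sum_i\ell'(x_i).$$

Then $|\nabla\ell'|\le\ell'\le Ce^{-\mathrm{dist}(x,\partial B)/2}$.

**Lemma 4.** Let $k$ sources follow continuous paths $\zeta(s)$, $0\le s\le1$, with $|\mathrm{Im}\,\zeta_i(s)|\le\kappa'$. Let $\mathcal E$ be the solution operator, from $s=0$ to $s=1$, of

$$\partial_s\psi=-\tfrac12(K+J_{\zeta(s)})\psi .$$

Then, in the Hilbert–Schmidt norm,

$$\|e^{-G/2}\mathcal E\,e^{G'/2}\|_2^2\le e^{\beta p|\Omega|+C(\sigma+k)}.$$

*Proof.* Work at fixed particle numbers, where all potentials are bounded. Set $A_s=sG+(1-s)G'$ and $\hat\psi_s=e^{-A_s/2}\psi_s$. The operator to be estimated maps $\hat\psi_0$ to $\hat\psi_1$. The identity

$$\mathrm{Re}\,\big[\nabla(e^{-A}\bar\psi)\cdot\nabla\psi\big]=|\nabla\hat\psi|^2-\tfrac14|\nabla A|^2|\hat\psi|^2$$

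and the bounds on $\ell'$ give, for a fixed large $b$,

$$\frac d{ds}\|\hat\psi_s\|^2\le-\langle\hat\psi_s,K_s\hat\psi_s\rangle,\qquad K_s=K+\mathrm{Re}J_{\zeta(s)}+G-bQ .$$

The same computation applies on each exterior power of the Hilbert space. Let $\xi_1\ge\xi_2\ge\cdots$ be the singular values of our operator, and let $E_1(s)\le E_2(s)\le\cdots$ be the eigenvalues of $K_s$. The $l$-th exterior power yields

$$\prod_{j\le l}\xi_j^2\le\prod_{j\le l}\exp\Big(-\int_0^1E_j(s)\,ds\Big).$$

Weak log-majorization implies the corresponding inequality for sums. By Jensen's inequality, $\sum_j\xi_j^2\le\int_0^1\mathrm{Tr}\,e^{-K_s}ds$. Sum over particle numbers and apply Lemma 3. ∎

We can now estimate Slater sums at complex positions. Let $\Psi(X)\in\mathcal F$ be the function $Y\mapsto e^{-K/2}(X,Y)$, so that $w(X)=\|\Psi(X)\|^2$ for real $X$. This kernel is the signed sum, over species-preserving permutations of $Y$, of the Feynman–Kac kernel

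$$\sum_{\hat Y}\prod_i\Gamma_{a_i}(x_i-\hat y_i)\,e^{\beta\mu_{a_i}/2}\;\mathbb E_\omega\exp\Big[-\frac\beta2\int_0^1V\big(sX+(1-s)\hat Y+\omega_s\big)ds\Big]. \tag{10}$$

Here $\hat Y$ runs over the periodic images of $Y$, and $\Gamma_a$ is the Gaussian kernel of $e^{\alpha_a\Delta/2}$. The components of $\omega$ are the corresponding independent Brownian bridges, vanishing at $s=0$ and $s=1$. By (A1), $\Psi$ extends holomorphically to $|\mathrm{Im}\,x_i|<\kappa/2$.

**Proposition 5.** Let $x_1,\dots,x_k\in\mathcal L$ have cell occupation numbers $k_c$, and let $|\zeta_i-x_i|\le\kappa'$. Then

$$\int_\Omega\|\Psi(\zeta\cup X')\|^2\,dX'\le C^k\Big(\prod_ck_c!\Big)e^{\beta p|\Omega|+C\sigma}. \tag{11}$$

In particular, $\Xi(\Omega)\le e^{\beta p|\Omega|+C\sigma}$.

*Proof.* Group the permutations according to the ordered $k$-tuple $y\subset Y$ joined to $\zeta$:

$$\Psi(\zeta\cup X')(Y)=\sum_y\pm\,\Phi_y(X',Y\setminus y).$$

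The kernel $\Phi_y$ remains fully (anti)symmetrized in the other particles, so their cancellations are retained. Condition on the $k$ bridges attached to $\zeta$ in Eq. (10). The remaining expectation is the kernel of an operator $\mathcal E$ of Lemma 4. Therefore

$$\|e^{-G/2}\Phi_y\,e^{G'/2}\|_2^2\le C^ke^{\beta p|\Omega|+C\sigma}\prod_i\Big(\sum_{\hat y_i}|\Gamma_{a_i}(\zeta_i-\hat y_i)|\Big)^2. \tag{12}$$

Let $c_i$ be the cell of $x_i$, and put $\varpi(y)=\prod_ie^{-|y_i-c_i|}$. Using $t^l\le l!\,e^t$ for $t\ge0$,

$$\sum_y\varpi(y)\le\prod_{c\in\mathcal C}\Big(\sum_{y'\in Y}e^{-|y'-c|}\Big)^{k_c}\le\Big(\prod_ck_c!\Big)e^{G'(Y)}.$$

Moreover $G'(Y)\le G'(Y\setminus y)+Ck$. The Cauchy–Schwarz inequality gives

$$|\Psi(\zeta\cup X')(Y)|^2\le C^k\Big(\prod_ck_c!\Big)\sum_y\varpi(y)^{-1}e^{G'(Y\setminus y)}|\Phi_y(X',Y\setminus y)|^2 .$$

Integrate this, using $\int dY\sum_y=\int dy\int dY'$ with $Y'=Y\setminus y$, and noting that $G(X')=0$ for $X'\subset\Omega$. Then insert Eq. (12). Each remaining integral over $y_i$ is bounded, since a Gaussian dominates $e^{|y_i-c_i|}$. ∎

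## III. The Product Property and PQNNPDF's in Quantum Mixed Systems

**Proof of Theorem 1.** Proposition 5 with $k=0$ gives

$$Ee^{-f}\le\Xi(B)\,\Xi(B^c)/\Xi\le e^{C\sigma}.$$

The first assertion follows from Markov's inequality.

For the second, sample $X$ from $P$ and select each particle independently with probability $q(x)$. Call the selected set $I$. Its conditional probability is

$$q(I|X)=\prod_{x\in I}q(x)\prod_{x\in X\setminus I}(1-q(x)).$$

The symbols $P$ and $E$ now include this selection. Note that $E|I|\le E|X\cap\mathcal L|\le C\sigma$.

For complex $t$ with $|t|\le3$, move each $x\in I$ to $x_t=x+t(x^*-x)$. Each particle stays in its original group, "in" or "out". Since $|x_t-x|\le6\delta=\kappa'$, we may define

$$\phi(t)=\log\frac{\|\Psi(X_t^{\rm in})\|^2\,\|\Psi(X_t^{\rm out})\|^2}{w(X)}.$$

As a sum of logarithms of norms of holomorphic vectors, $\phi$ is subharmonic near the closed disc $|t|\le3$.

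*Step 1: an upper bound in the disc.* Let $0<\varepsilon<1$. Use $q(I|X)\le1$, and integrate over the unselected particles on each side by Eq. (11). The factors $k_c!$ cancel those in the measure for the selected particles, and the volume terms cancel $\Xi$. Thus

$$E\big[\varepsilon^{|I|}e^{\phi(t)}\big]\le e^{C\sigma}\Big(\sum_{l\ge0}(Cn\varepsilon)^l\Big)^{2|\mathcal C|}\le e^{C\sigma}$$

for a fixed small $\varepsilon$. We also have $\phi_+\le\log(1+\varepsilon^{|I|}e^\phi)+|I|\log(1/\varepsilon)$. Jensen's inequality gives

$$E\,\phi(t)_+\le C\sigma\qquad(|t|\le3). \tag{13}$$

*Step 2: a lower bound at $t=1$.* By the definition of $U_\Omega$, the pair $(X_1^{\rm in},X_1^{\rm out})$ has the position law of $\tilde\rho$. This pair determines $(X,I)$, because the reflected particles are those on the wrong side of the sphere. Its density is therefore

$$\tilde j=\frac{w(X)}\Xi\,q(I|X)\prod_{x\in I}\Big(\frac{|x|}{|x^*|}\Big)^{d-1}.$$

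By (b) and Lemma 2,

$$E\log\frac{\tilde j}{w(X_1^{\rm in})w(X_1^{\rm out})}\le-\log\Xi+C\sigma .$$

The entropy $-E\log q(I|X)$ is at most $\log2\cdot E|X\cap\mathcal L|$, and the Jacobian factor is at least $C^{-|I|}$. Hence

$$E\,\phi(1)\ge-C\sigma. \tag{14}$$

*Step 3: continuation toward $t=0$.* Every nonnegative superharmonic function $\Sigma$ on $|t|<3$ satisfies

$$\frac1\tau\int_0^\tau\Sigma(t)\,dt\le C\log(1/\tau)\,\Sigma(1),\qquad0<\tau\le\tfrac14. \tag{15}$$

By the Riesz decomposition [20], it suffices to check nonnegative harmonic functions and Green functions with a pole $z$. Harnack's inequality covers the harmonic functions and the poles with $|z|\ge2$. If $|z|<2$, the Green function is bounded below at $t=1$ by a positive constant, and is everywhere at most $\log(6/|t-z|)$. This proves Eq. (15).

Let $\phi^\#$ be the Poisson integral of $\phi_+$ over $|t|=3$, and take $\Sigma=\phi^\#-\phi$. This function is nonnegative and superharmonic, and it dominates the negative part $\phi_-$. Equations (13) and (14) give $E\,\Sigma(1)\le C\sigma$.

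Choose $\tau=(u\sigma)^{-2}$. By Eq. (15), there is a nonrandom $t\in(0,\tau)$ with

$$E\,\phi(t)_-\le C\sigma\log(u\sigma). \tag{16}$$

*Step 4: removing the displacement.* For this real $t$, each selected particle moves toward the sphere without crossing it. Hence

$$f(X_t)=-\phi(t)+\log\frac{w(X_t)}{w(X)}. \tag{17}$$

It remains to show that the displacement hardly changes the law. Let $\nu=q(I|X)\,dX$ and $\varphi=(w/\Xi)^{1/2}$, so that $(X,I)$ has law $\varphi^2\nu$. Put $k_0=u\sigma$, so that $tk_0\le1/u$.

For $0\le t'\le t$, the map $(X,I)\mapsto(X_{t'},I_{t'})$ is injective and does not decrease $q(I|X)$. Its Jacobian is at least $e^{-Ct'|I|}$. Every function $\Theta\ge0$ therefore obeys

$$\int_{|I|\le k_0}\Theta(X_{t'},I_{t'})\,d\nu\le e^{C/u}\int\Theta\,d\nu. \tag{18}$$

Since $|\nabla_x\varphi|\le\Xi^{-1/2}\|\nabla_x\Psi\|$, the bound on the kinetic energy density gives

$$\int\sum_{x\in X\cap\mathcal L}|\nabla_x\varphi|^2\,dX\le C\sigma .$$

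Integrate the derivative of $\varphi(X_{t'})$ over $[0,t]$, and apply the Cauchy–Schwarz inequality and Eq. (18). The result is

$$\int_{|I|\le k_0}|\varphi(X_t)-\varphi(X)|^2\,d\nu\le Ct^2k_0\sigma\le Cu^{-3}. \tag{19}$$

Let $\mathcal G$ be the event on which

$$|I|\le k_0,\qquad\Big|\frac{\varphi(X_t)}{\varphi(X)}-1\Big|\le\frac1u,\qquad\phi(t)\ge-2u\sigma\log(u\sigma).$$

Markov's inequality and Eqs. (16) and (19) give $P(\mathcal G)\ge1-C/u$. On $\mathcal G$, Eq. (17) gives $f(X_t)\le f_0:=3u\sigma\log(u\sigma)$. Finally, apply Eq. (18) with $\Theta=\varphi^2\mathbf 1(f\le f_0)$:

$$e^{C/u}P(f\le f_0)\ge(1-1/u)^2P(\mathcal G).$$

This proves the second assertion. ∎

**Proof of Theorem 2.** Let $j$ be the density of $X^{\rm in}$, and define

$$\Delta=\log\frac{j(X^{\rm in})}{w(X^{\rm in})}+\beta p|B| .$$

Proposition 5 gives

$$Ee^{\Delta-f}\le e^{\beta p|B|}\,\Xi(B^c)/\Xi\le e^{C\sigma}.$$

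With Theorem 1, it follows that $\Delta\le Cu\sigma\log(u\sigma)$ outside an event of probability $C/u$.

If the ball contains exactly $m$ particles, they are the $m$ nearest neighbors. Thus $j(X)\le g_{|X|}(X)$ for $X\subset B$. Also

$$E\,\frac{g_m(X^{\rm in})}{j(X^{\rm in})}\le\sum_{l\ge0}P(|X^{\rm in}|\ge l)\le CR^d .$$

Since $p\ge0$ and $r_m\le R$, we have $\mathcal R\le\Delta+\log(g_m/j)$. Markov's inequality gives the upper bound on $\mathcal R$.

For the lower bound, use $j\le g_m$ and sort configurations by the unit interval containing $r_m$:

$$Ee^{-\mathcal R}\le\Xi(B_2)+\sum_{3\le l\le R+1}\Xi(B_l)\,e^{-\beta p|B_{l-1}|}\le CRe^{C\sigma}.$$

Markov's inequality completes the proof of Eq. (4).

Now fix $R$ and $u$. For any $\varepsilon>0$, $P(j(X^{\rm in})<\varepsilon)\le\varepsilon e^{n|B|}$. Together with the upper bound on $\Delta$, this shows that outside an event of probability $C/u$ we have $m\le uR^d$ and $w(X^{\rm in})\ge c(R,u)>0$, uniformly in $L$. By the Feynman–Kac formula, $w$ converges to its infinite-space value as $L\to\infty$, uniformly over configurations in $B$ of bounded size. For large $L$, the replacement therefore changes $\mathcal R$ by at most $1$. ∎

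**Proof of Theorem 3.** Shrink $\Omega$ to $\Omega'$ by moving its boundary a unit distance. All particles of $\eta_{\Omega'}$ lie in $\Omega$. By (b), Jensen's inequality and Lemma 2,

$$\log\Xi(\Omega)\ge-F(\eta_{\Omega'})\ge\beta p|\Omega|-C\sigma .$$

Proposition 5 gives the matching upper bound. Take $\Omega=B$ for the first assertion. For the second, take $\Omega=B^c$ and use $P(X^{\rm in}=\emptyset)=\Xi(B^c)/\Xi$. ∎

## IV. Application To The Ideal Fermi Gas

Exchange alone already produces a defect of surface order. For one ideal Fermi species, we show that there is $c>0$ such that

$$P(f\le-cR^{d-1})\ge c \tag{20}$$

for all sufficiently large $R$ and all $L\ge8R$.

In this case $W(X)$ is the determinant of a periodized Gaussian kernel. Regard that kernel as the covariance of a real Gaussian field. Then $-f$ is twice the mutual information between the field values on $X^{\rm in}$ and those on $X^{\rm out}$. It is nonnegative, and it cannot increase when particles are deleted.

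Fix a large $b$, and choose $M\ge c_bR^{d-1}$ sites on the sphere at mutual distances at least $b$. At each site place two balls of radius $\frac12$, centered one unit inside and one unit outside the sphere. Call a site good if both balls are occupied.

The law $P$ is determinantal, and the Fourier coefficients of its kernel are the Fermi function. Its two-point density is bounded below at separations between $1$ and $3$, uniformly for large $L$. Its correlation functions up to order four are bounded above. The second moment inequality, applied to the product of the two occupation numbers, shows that each site is good with probability at least some $c_1>0$. Consequently, with probability at least $c_1/2$, at least $c_1M/2$ sites are good.

Keep one particle in each ball at each good site, and delete all the others. The normalized covariance matrix is then a direct sum of $2\times2$ blocks, plus a matrix of norm $O(e^{-c'b^2})$. The off-diagonal entries $e_i$ of the blocks lie in a fixed compact subinterval of $(0,1)$. Therefore

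$$-f\ge\sum_{i\ \rm good}\big[-\log(1-e_i^2)-Ce^{-c'b^2}\big].$$

For large $b$ each term exceeds a positive constant, which proves Eq. (20). The exponent $d-1$ in Theorem 1 thus cannot be lowered. In particular, the strong form $f\approx0$ of the product property is false in general for this division of the particles.

## V. Conclusions and Remarks

The logarithmic product property and the PQNNPDF formula of Ref. 1 hold at all positive temperatures for mixtures satisfying (A1) and (A2). Condensation, pairing and phase coexistence, wherever they occur in this class, require no change in either statement. Theorem 3 also makes the proposed reduction to a finite cluster quantitative: the Slater sums of particles in a ball of radius $R$ determine $\beta p$ with error $O(1/R)$.

The results are grand canonical. They concern typical configurations of a cluster specified by its radius, and their constants are not uniform as the temperature tends to zero. The hypotheses exclude hard cores and Coulomb forces. We have not proved the second mild statement of the product property in Ref. 1, which asserts convergence of individual insertion ratios. For $d\ge2$, it also remains open whether the factor $\log R$ in Theorem 1 can be removed.
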